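\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cond}[thmintro]{Conditions}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\db}{\bar\partial}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{The Koszul--Malgrange theorem on singular complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L05, 32C20; Secondary 32W05, 26E10}

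\begin{abstract}
Let $E$ be a smooth vector bundle on a reduced complex space $X$, with a $\db$-operator whose
square vanishes on the regular locus. We determine when this operator comes from a holomorphic
structure on $E$.

If $X$ is normal, it always does. In general it does if and only if the equation for a holomorphic
frame can be solved in formal power series at every point. Without any such condition, the operator
defines a holomorphic vector bundle on the weak normalization of $X$.

Examples show that the formal condition can fail on a weakly normal surface, and that the theorem
for normal spaces is false for operators of any finite order of differentiability.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a reduced complex space and let $E$ be a smooth complex vector bundle on $X$, with
an operator $\db_E$ that satisfies the Leibniz rule and $\db_E^2 = 0$. When $X$ is a manifold,
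Koszul and Malgrange \cite{KoMa} proved that $\db_E$ comes from a holomorphic structure. This is
the theorem that allows one to study holomorphic bundles by means of connections. In this paper we
solve the same integrability problem when $X$ is singular.

As usual, a function or differential form on $X$ is called smooth if it is locally the restriction
of a $C^\infty$ function or form on an ambient manifold, and two forms are identified when they
agree on the regular locus $X_\reg$. The problem is local, so we write $\db_E = \db + A$ and work in
the following setting.

\begin{cond}\label{cond}\leavevmode
\begin{itemize}
\item[(i)] $X$ is a closed reduced analytic subspace of an open subset of $\C^N$.
\item[(ii)] $A = \sum_j A_j \, d\bar z_j$, where the $A_j$ are $r \times r$ matrices of
smooth functions on that open set.
\item[(iii)] The form $\Theta = \db A + A \wedge A$ restricts to zero on $X_\reg$.
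\end{itemize}
\end{cond}

\noindent In one statement we use a stronger version of (iii):
\begin{itemize}
\item[(iii')] Locally, the entries of $\Theta$ lie in the ideal of smooth forms generated by
$f, \bar f$ and $d \bar f$, where $f$ runs through the holomorphic functions vanishing on $X$.
\end{itemize}
By a \emph{frame} on an open set $U \subset X$ we mean a continuous map $g : U \to \GL_r (\C)$
which is smooth on $U_\reg$ and satisfies
\[
\db g + A g = 0 \quad \text{on } U_\reg .
\]
The operator $\db + A$ comes from a holomorphic vector bundle precisely when every point of $X$ has
a neighborhood with a frame that is smooth, also at the singular points.

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:normal})} \\
Assume (i), (ii) and (iii). If $X$ is normal, then there is a smooth frame near every point of $X$.
\end{thmintro}

Thus holomorphic vector bundles on a normal space are the same as smooth vector bundles with an
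integrable $\db$-operator (Corollary \ref{cor:equiv}). The singularities need not be isolated or
rational. On the other hand, the smoothness of $A$ is essential. For every finite $k$ there is a
normal surface with an integrable operator of class $C^k$ that has no frame near the singular point
(Example \ref{ex:Ck}).

The closest earlier result is due to Kurbach \cite[Theorem 10.10]{Kur}. It concerns real analytic
operators on weakly normal spaces, and it also covers torsion-free coherent sheaves under a tameness
assumption. Its proof complexifies $X$ and regards the operator as a relative holomorphic
connection. Smooth coefficients cannot be complexified, but we use the same idea for their Taylor
series. On manifolds, Pali \cite{Pal} extended the Koszul--Malgrange theorem to coherent sheaves.
We only treat vector bundles. As far as we know, the smooth case on singular spaces was open even
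for normal surfaces.

Beyond normal spaces some condition is needed. Already the Dolbeault lemma for smooth forms fails on
certain singular curves, which led Andersson and Samuelsson \cite{AnSa} to work with sheaves of
currents. A smooth frame yields, by Taylor expansion, a \emph{formal frame} at each point
$x$. That is an invertible matrix $G$ of formal power series in $z - x$ and $\bar z - \bar x$, such
that $\db G + A G$ vanishes formally on every branch of $X$ at $x$. (The precise definition is in
Section \ref{sec:taylor}.) Our main result says that there is no other obstruction.

\begin{thmintro}\label{thm:C}
\textup{(see Theorems \ref{thm:cont} and \ref{thm:main})} \\
Assume (i), (ii) and (iii), and let $x_0 \in X$.
\begin{itemize}
\item[(a)] There is a frame near $x_0$ whose pullback to the normalization of $X$ is smooth.
The frames define a holomorphic vector bundle on the weak normalization of $X$.
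\item[(b)] There is a smooth frame near $x_0$ if and only if there is a formal frame at every
point of a neighborhood of $x_0$.
\end{itemize}
\end{thmintro}

In part (b) the formal frames at different points need not be related in any way, and $X$ need not
be locally irreducible or equidimensional. The condition can be checked one germ at a time,
which leads to the following cases.

\begin{thmintro}\label{thm:D}
\textup{(see Corollary \ref{cor:cases})} \\
Assume (i), (ii) and (iii). There are smooth frames near all points of $X$ if
\begin{itemize}
\item[(a)] every germ of $X$ is quasi-homogeneous, or is irreducible and weakly normal; or
\item[(b)] $X$ is weakly normal and (iii') holds.
\end{itemize}
\end{thmintro}

\noindent Case (a) includes normal crossings, pinch points and finite unions of linear subspaces.
Condition (iii') cannot be dropped from (b), see Example \ref{ex:wn}.

To prove Theorem \ref{thm:B} we solve the equation on a resolution of $X$, and then show that the
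Taylor series of the solution along each fibre come from a single series on $X$. The composite
function theorem of Bierstone and Milman \cite{BiMi1} turns this into smoothness on $X$. For Theorem
\ref{thm:C} we descend from the normalization to $X$ through a finite chain of intermediate spaces.
At each step the obstruction is a holomorphic linear equation, and the part of the Taylor series
of the current frame that does not involve $\bar z$ solves it formally.

\numberwithin{equation}{section}

\section{Taylor series on singular spaces}
\label{sec:taylor}

All complex spaces are reduced. We assume that $X$ has no isolated points, where there would be
nothing to prove. Conditions (i), (ii) and (iii) are in force until Section \ref{sec:cases}.
Smooth forms can be pulled back along arbitrary holomorphic maps: an ambient form that vanishes on
$X_\reg$ pulls back to zero under every holomorphic map from a manifold to $X$
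\cite[Lemme 1.3]{Dem}.

For $x \in X$ let $\mf m = \mf m_x$ be the ideal of $x$. For a coherent sheaf $\mc F$, we denote the
$\mf m$-adic completion of $\mc F_x$ by $\widehat{\mc F}_x$. We often use that completion is exact
and faithful on finitely generated modules. In particular, a formal solution of a homogeneous
$\cO_{X,x}$-linear equation is congruent modulo $\mf m$ to a convergent solution.

A \emph{resolution} is a proper bimeromorphic holomorphic map $\pi : Y \to X$ with $Y$ a manifold.
Then $\pi_* \cO_Y = \nu_* \cO_{\tilde X}$, where $\nu : \tilde X \to X$ is the normalization. Let
$W$ be the reduction of $\tilde X \times_X \tilde X$, with projections $p_1, p_2 : W \to \tilde X$ and
$p : W \to X$. There is an exact sequence of coherent sheaves
\begin{equation}\label{eq:wn}
0 \longrightarrow \mc S_0 \longrightarrow \nu_* \cO_{\tilde X}
\xrightarrow{\ p_2^* - p_1^*\ } p_* \cO_W ,
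\end{equation}
where $\mc S_0$ consists of the continuous functions on $X$ that are holomorphic on $X_\reg$.
The space $(X, \mc S_0)$ is the weak normalization of $X$, and $X$ is weakly normal if
$\mc S_0 = \cO_X$. For these notions see \cite{Fis}.

We rely on two comparison theorems. The first is Grauert's theorem on formal functions, see
\cite[Chapter III]{BaSt}.

\begin{thm}\label{thm:ff}
Let $\pi : Y \to X$ be a proper holomorphic map, $\mc F$ a coherent sheaf on $Y$ and $x \in X$.
The natural map
\[
\widehat{(\pi_* \mc F)}_x \longrightarrow
\varprojlim\nolimits_k H^0 \big( \pi^{-1}(x), \mc F / \mf m_x^k \mc F \big)
\]
is an isomorphism.
\end{thm}

The second is a special case of the main theorem of \cite{BiMi1}. We write $\hat u_y$ for the Taylor
series of $u$ at $y$, and $\varphi_y^*$ for the pullback of formal series or formal forms along a
map $\varphi$ at $y$.

\begin{thm}\label{thm:BM}
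Let $\varphi : M \to M'$ be a proper real analytic map of real analytic manifolds, with semianalytic
image, and let $u \in C^\infty (M)$. Suppose that for each $x \in \varphi (M)$ there is a formal
power series $v_x$ at $x$ such that $\hat u_y = \varphi_y^* v_x$ for all $y \in \varphi^{-1}(x)$.
Then $u = v \circ \varphi$ for some $v \in C^\infty (M')$.
\end{thm}

In our applications the components of $M$ may have different dimensions, all at most $2N$. This
does not matter, since one can multiply them by compact tori.

Fix $x \in X$ and translate the coordinates so that $x = 0$. Let $X_i$ be the branches of $X$ at
$x$. Their completed local rings $\hO_i$ are domains, and $\hO_{X,x} \to \prod_i \hO_i$ is injective
\cite[Chapitre III]{Tou}. Let $\hOm_i^q$ be the completion of the module of K\"ahler $q$-forms on
$(X_i,x)$ modulo torsion, so that $\hOm_i^0 = \hO_i$. A finitely generated torsion-free module over a
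domain embeds in a free module, so $\hOm_i^q$ is again torsion-free.

Let $\pi : Y \to X$ be a resolution. For $y \in \pi^{-1}(x)$, the germ $(Y,y)$ is mapped into exactly
one branch $X_i$. We then say that $y$ lies over $X_i$. Every branch occurs in this way.

A formal $(0,q)$-form $\eta$, with coefficients in $\C [[z, \bar z]]$, has an image in
\begin{equation}\label{eq:target}
(\hO_i / \mf m^k \hO_i) \otimes_\C \overline{\hOm_i^q}
\end{equation}
for every $i$ and $k$. The variables $z$ go to the first factor, and $\bar z, d \bar z$ go to
the second, which is the complex conjugate of $\hOm_i^q$.

\begin{lem}\label{lem:null}
Suppose that $y \in \pi^{-1}(x)$ lies over $X_i$.
\begin{itemize}
\item[(a)] The map $\pi_y^*$ is injective on $\hOm_i^q$, for every $q \geq 0$.
\item[(b)] $\pi_y^* \eta = 0$ if and only if $\eta$ maps to zero in \eqref{eq:target} for all $k$.
\end{itemize}
\end{lem}
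\begin{proof}
(a) Let $t_1, \ldots, t_n$ be coordinates centered at $y$, so $n = \dim X_i$, and let $L$ be the
fraction field of $\C[[t]]$. As $\pi$ is generically an immersion, its Jacobian matrix has rank $n$
over $L$. Let $\mf p$ be the kernel of $\pi_y^* : \hO_i \to \C[[t]]$. The module of continuous
differentials of the domain $\hO_i / \mf p$ has rank $\dim (\hO_i / \mf p)$, and after tensoring with
$L$ it surjects onto $\bigoplus_l L \, dt_l$. Hence $\dim (\hO_i / \mf p) \geq n$, and $\mf p = 0$.

Now $\hOm_i^1 \otimes L \to \bigoplus_l L \, dt_l$ is a surjection between vector spaces of dimension
$n$. So this map and its exterior powers are bijective. The torsion-free module $\hOm_i^q$ embeds in
$\hOm_i^q \otimes L$, and (a) follows.\\
(b) We compute $\pi_y^* \eta$ in two steps. Substituting $\bar z = \overline{\pi (t)}$ gives a form
$\eta'$ in the $d \bar t_l$ with coefficients in $\hO_i [[\bar t]]$. Next we apply
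$\hO_i \to \C[[t]]$ to each coefficient, which is injective by (a). Thus $\pi_y^* \eta = 0$ if and only
if $\eta'$ vanishes over $\hO_i / \mf m^k \hO_i$ for all $k$. These algebras have finite dimension,
so the complex conjugate of (a) finishes the proof.
\end{proof}

We call $\eta$ \emph{null} if it maps to zero in \eqref{eq:target} for all $i$ and $k$. By Lemma
\ref{lem:null} this means that $\pi_y^* \eta = 0$ for all $y \in \pi^{-1}(x)$, for any resolution $\pi$.
In particular the Taylor series of a smooth form that vanishes on $X_\reg$ is null.

\begin{lem}\label{lem:coef}
Let $f \in \C[[z,\bar z]]$ be null. Let $s \mapsto \sigma (s)$ be a holomorphic germ
$(\C^d,0) \to (X,x)$ whose image lies in every branch $X_i$. Then $f (z, \overline{\sigma (s)})$
maps to zero in $\hO_{X,x} [[\bar s]]$. In particular $f(z,0)$ maps to zero in $\hO_{X,x}$.
\end{lem}
\begin{proof}
Apply the conjugate of $\sigma^* : \hO_i \to \C[[s]]$ to the second factor of \eqref{eq:target}.
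This shows that the coefficient of each monomial in $\bar s$ vanishes in $\hO_i / \mf m^k \hO_i$ for all
$i$ and $k$, hence in $\hO_{X,x}$. For the last claim take $d = 0$.
\end{proof}

Consequently a smooth function $u$ on $X$ has a well-defined \emph{holomorphic part}
\[
\hol_x (u) = \hat u_x (z,0) \in \hO_{X,x} ,
\]
computed from any ambient extension of $u$. The map $\hol_x$ is a ring homomorphism, it commutes with
pullback along holomorphic maps, and it sends a holomorphic function to its Taylor series. This gives
a short proof of a theorem of Malgrange \cite{Mal}.

\begin{lem}\label{lem:mal}
A smooth function on a reduced complex space which is holomorphic on a dense open subset is
holomorphic.
\end{lem}
\begin{proof}
Call the space $X$ and the function $u$. By continuity $\db (u \circ \pi) = 0$, so $u$ is a section of
$\pi_* \cO_Y$. It has the same image as $\hol_x (u)$ in $\hO_{Y,y}$, for every $y \in \pi^{-1}(x)$.
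By Theorem \ref{thm:ff} the two are equal in the completion of $(\pi_* \cO_Y)_x$. So the class
of $u$ in $(\pi_* \cO_Y / \cO_X)_x$ vanishes after completion, and therefore it is zero.
\end{proof}

A \emph{formal frame} at $x$ is a matrix $G \in \GL_r (\C[[z,\bar z]])$ such that
$\db G + \hat A_x G$ is null. After multiplying on the right by $G(z,0)^{-1}$ we may assume that
$G(z,0) = 1$, and we then call $G$ \emph{normalized}. Since nullity can be tested on a resolution,
the existence of a formal frame depends neither on the embedding of $X$ nor on the ambient extension
of $A$.

On a manifold, a formal solution $G(t,\bar t)$ of $\db G + \hat A G = 0$ is determined by $G(t,0)$.
To see this, contract the equation with $\sum_l \bar t_l \, \partial / \partial \bar t_l$ and use
induction on the degree in $\bar t$. Therefore, if $G$ is a normalized formal frame at $x$ and $g$ is a
frame for $\pi^* A$ near $y \in \pi^{-1}(x)$, then
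\begin{equation}\label{eq:factor}
\hat g_y = \pi_y^* (G) \, \hol_y (g) .
\end{equation}

\begin{prop}\label{prop:descent}
Let $\pi : Y \to X$ be a resolution and let $g$ be a frame for $\pi^* A$ on $Y$. Suppose that for
every $x \in X$:
\begin{itemize}
\item[(a)] there is a formal frame at $x$;
\item[(b)] there is an $h \in M_r (\hO_{X,x})$ with $\hol_y (g) = \pi_y^* h$ for all
$y \in \pi^{-1}(x)$.
\end{itemize}
Then $g$ is the pullback of a smooth frame on $X$.
\end{prop}
\begin{proof}
Let $G$ be a normalized formal frame at $x$, and lift $h$ to a matrix over $\C[[z]]$. By
\eqref{eq:factor}, $\hat g_y = \pi_y^* (G h)$ for all $y \in \pi^{-1}(x)$. The map from $Y$ to the
ambient open subset of $\C^N$ is proper, with analytic image. By Theorem \ref{thm:BM}, $g$ is the
pullback of a smooth matrix on $X$. This matrix is invertible. It satisfies the equation on the dense
open set over which $\pi$ is an isomorphism, hence on all of $X_\reg$.
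\end{proof}

\section{Integrability on normal spaces}

We call a resolution $\pi : Y \to X$ \emph{adapted to} $x$ if $\mf m_x \cO_Y$ is the ideal of a
divisor with normal crossings. By Hironaka's theorems (see \cite{BiMi2}), over a neighborhood of $x$
resolutions exist and each of them is dominated by an adapted one.

In the next two lemmas $x = 0$, the resolution $\pi = (\pi_1, \ldots, \pi_N)$ is adapted to $x$, and
$F = \pi^{-1}(x)$. Each point of $F$ is the center of a coordinate polydisc $P$ on which
\begin{equation}\label{eq:snc}
\mf m \cO_Y = (t_1^{a_1} \cdots t_m^{a_m}), \qquad a_1, \ldots, a_m \geq 1 .
\end{equation}
We put $\tau = t_1 \cdots t_m$. Every $\pi_j$ is divisible by $\tau$.

The first lemma says that the holomorphic part of a frame varies holomorphically along $F$.

\begin{lem}\label{lem:fibre}
Let $u$ be a smooth function on an open set $V \subset Y$ such that
$\db u = \sum_j c_j \, d \bar \pi_j$, with smooth $c_j$. For every $k \geq 1$ there is a unique section
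$u_k$ of $\cO_Y / \mf m^k \cO_Y$ on $V$ with
\[
u_k \equiv \hol_y (u) \pmod{\mf m^k \hO_{Y,y}} \qquad \text{for all } y \in F \cap V .
\]
\end{lem}
\begin{proof}
A section of $\cO_Y / \mf m^k \cO_Y$ is determined by its images in the completed stalks. This gives
uniqueness, and it allows us to assume that $V$ is a polydisc as in \eqref{eq:snc}. Choose
$K \geq k \max_i a_i$. For $i \leq m$ define an operator on $C^\infty (V)$ by
\[
T_i v = \sum\nolimits_{a < K} \frac{t_i^a}{a!} \, \big( \partial_{t_i}^a v \big) \big|_{t_i = 0} .
\]
The $T_i$ commute with each other and preserve holomorphic functions. By assumption
\[
\partial_{\bar t_l} \partial_{t_i}^a u =
\sum\nolimits_j \big( \partial_{t_i}^a c_j \big) \, \overline{\partial_{t_l} \pi_j} .
\]
For $l \neq i$ this vanishes on $\{t_i = 0\}$, because $\pi_j$ does. Hence $T_i u$ is holomorphic.

Put $w = (1 - T_1) \cdots (1 - T_m) u$. Expanding the product shows that $u - w$ is holomorphic.
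Further, $w$ lies in the image of each $1 - T_i$, so $\partial_{t_i}^a w = 0$ on $\{t_i = 0\}$ for
$a < K$. It follows that $\hol_y (w)$ is divisible by $t_i^K$ whenever $i \leq m$ and $t_i (y) = 0$.
Thus $\hol_y (w) \in \tau^K \hO_{Y,y} \subset \mf m^k \hO_{Y,y}$ for all $y \in F \cap V$, and we can
take $u_k = u - w$.
\end{proof}

The second lemma is a formal, noncommutative Poincar\'e lemma in degree one. For convergent
statements of this kind see \cite{GKP,Jor,Kur}.

\begin{lem}\label{lem:poincare}
Suppose that the germ $(X,x)$ is weakly normal. Let $\mc B$ be a finite dimensional unital
$\C$-algebra and let $\alpha = \sum_j \alpha_j \, dz_j$ with $\alpha_j \in \mc B \otimes \C[[z]]$.
Assume that $d \alpha + \alpha \wedge \alpha$ vanishes in $\mc B \otimes \hOm_i^2$ for all $i$.
Then there is a unique $G \in \mc B \otimes \hO_{X,x}$ with constant term $1$ such that
$dG + \alpha G$ vanishes in $\mc B \otimes \hOm_i^1$ for all $i$.
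\end{lem}
\begin{proof}
For $y \in F$ the formal connection $d + \pi_y^* \alpha$ is flat. So it has a unique horizontal element
$G_y \in \mc B \otimes \hO_{Y,y}$ with constant term $1$. By Lemma \ref{lem:null}.a, the conditions on
$G$ say precisely that $\pi_y^* G = G_y$ for all $y \in F$, and they determine $G$.

Let $P$ be a polydisc as in \eqref{eq:snc}, with center $y_0$, and put
\[
C = \varprojlim\nolimits_K \cO (P) / \tau^K \cO (P) .
\]
The derivations $\partial_{t_l}$ extend to $C$, and $\pi$ induces a homomorphism $\C[[z]] \to C$.
For $y \in F \cap P$ there is a Taylor map $C \to \hO_{Y,y}$. For $y = y_0$ it is injective, because a
function on $P$ whose Taylor series at the center is divisible by $\tau^K$ is itself divisible by
$\tau^K$.

The vector field $\xi = \sum_l t_l \partial_{t_l}$ acts bijectively on $\tau^K \cO (P)$ for every
$K \geq 1$, with inverse $f \mapsto \int_0^1 f(st) \, ds / s$. Hence it acts bijectively on
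$\tau^K C$. The contraction $\beta = \iota_\xi \pi^* \alpha$ lies in $\mc B \otimes \tau C$, since
$\xi \pi_j \in \tau \cO (P)$. By $\tau$-adic iteration we find a
$\Gamma \in 1 + \mc B \otimes \tau C$ with
\[
\Gamma = 1 - \xi^{-1} (\beta \Gamma), \qquad \text{so} \qquad \xi \Gamma + \beta \Gamma = 0 .
\]
The last equation has only one formal solution at $y_0$ with constant term $1$, namely $G_{y_0}$. By
the injectivity of the Taylor map at $y_0$, the identity $d \Gamma + (\pi^* \alpha) \Gamma = 0$ holds
over $C$. As $\Gamma \equiv 1$ modulo $\tau$, the Taylor series of $\Gamma$ is $G_y$ at every
$y \in F \cap P$.

It follows that the elements $\Gamma$ from the various polydiscs glue modulo each $\mf m^k \cO_Y$.
By Theorem \ref{thm:ff} they define an element
\[
G \in \mc B \otimes \widehat{(\nu_* \cO_{\tilde X})}_x
\]
with $\pi_y^* G = G_y$ for all $y \in F$. For normal $X$ we are done.

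In general, by \eqref{eq:wn} it remains to show that $p_1^* G = p_2^* G$. By Lemma \ref{lem:null}.a
this can be checked after pullback to a resolution of $W$, at the points over $x$. At each point of
$\nu^{-1}(x)$ the form $dG + \alpha G$ vanishes modulo torsion, so it is a formal linear combination
of holomorphic forms that vanish on $\tilde X_\reg$. Such forms pull back to zero on any manifold.
Therefore the pullbacks of $p_1^* G$ and $p_2^* G$ are horizontal for one and the same formal connection.
Both have constant term $1$, so they are equal.
\end{proof}

\begin{prop}\label{prop:formal}
Suppose that the germ $(X,x)$ is weakly normal. If it is irreducible, or if (iii') holds, then there
is a formal frame at $x$.
\end{prop}
\begin{proof}
In both cases the entries of $\hat \Theta_x$ map to zero in
\[
(\hO_{X,x} / \mf m^k \hO_{X,x}) \otimes \overline{\hOm_i^2} \qquad \text{for all } i \text{ and } k .
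\]
Under (iii') this is immediate. For an irreducible germ it just says that $\hat \Theta_x$ is null,
which follows from (iii).

Regard $\hat A_x$ as a form in the variables $\bar z$ with coefficients in the algebra
$\mc B_k = M_r (\hO_{X,x} / \mf m^k \hO_{X,x})$. The complex conjugate of Lemma \ref{lem:poincare}
provides solutions $G_k \in \mc B_k \otimes \overline{\hO_{X,x}}$ of $\db G_k + \hat A_x G_k = 0$,
equal to $1$ at $\bar z = 0$. By uniqueness they are compatible. Lifting them successively, we obtain
a matrix $G$ over $\C[[z,\bar z]]$ which maps to every $G_k$. Then $G$ is invertible and
$\db G + \hat A_x G$ is null.
\end{proof}

\begin{thm}\label{thm:normal}
If $X$ is normal, then every $x_0 \in X$ has a neighborhood with a smooth frame.
\end{thm}
\begin{proof}
Shrink $X$ and choose a resolution $\pi : Y \to X$ adapted to $x_0$. Put $F = \pi^{-1}(x_0)$ and
$\mf m = \mf m_{x_0}$. By the theorem of Koszul and Malgrange \cite{KoMa}, the manifold $Y$ is covered
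by open sets with frames $g_a$ for $\pi^* A$. Their columns are local bases of the locally free
$\cO_Y$-module $\mc E = \ker (\db + \pi^* A)$, and $g_b = g_a \gamma_{ab}$ with $\gamma_{ab}$
holomorphic.

First we trivialize $\mc E$ near $F$. As $\db g_a = - \sum_j (A_j \circ \pi) \, g_a \, d \bar \pi_j$,
Lemma \ref{lem:fibre} applies to the entries of $g_a$. It yields invertible matrices $h_{a,k}$ over
$\cO_Y / \mf m^k \cO_Y$. Since $\hol_y$ is multiplicative, $h_{b,k} = h_{a,k} \gamma_{ab}$. Therefore
the columns of the $g_a h_{a,k}^{-1}$ glue to a basis of $\mc E / \mf m^k \mc E$, and these bases are
compatible as $k$ varies. By Theorem \ref{thm:ff} they come from $r$ elements of the completion of
$(\pi_* \mc E)_{x_0}$. Choose elements of $(\pi_* \mc E)_{x_0}$ congruent to these modulo $\mf m$.
They form a basis of $\mc E$ along $F$, hence near $F$. As $\pi$ is proper, after shrinking $X$
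we have a frame $g$ for $\pi^* A$ on all of $Y$.

Next we verify the conditions of Proposition \ref{prop:descent} at an arbitrary $x \in X$. A normal
germ is irreducible and weakly normal, so (a) holds by Proposition \ref{prop:formal}. For (b), work
over a neighborhood of $x$ and choose a resolution $\rho : Y' \to Y$ such that $\pi \rho$ is adapted to
$x$. By normality $(\pi \rho)_* \cO_{Y'} = \cO_X$. Lemma \ref{lem:fibre} for $g \circ \rho$ and Theorem
\ref{thm:ff} now give an $h \in M_r (\hO_{X,x})$ with
\[
\rho_{y'}^* \hol_y (g) = \hol_{y'} (g \circ \rho) = \rho_{y'}^* \pi_y^* h
\qquad \text{whenever } \rho (y') = y \in \pi^{-1}(x) .
\]
The map $\rho$ is surjective and $\rho_{y'}^*$ is injective by Lemma \ref{lem:null}.a. So (b) holds,
and $g$ descends to a smooth frame on $X$.
\end{proof}

\section{Descent from the normalization}

Now $X$ is an arbitrary reduced space. A smooth frame on $\tilde X$ usually does not descend to $X$.
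We will correct it by multiplying it on the right with holomorphic matrices.

\begin{thm}\label{thm:cont}
Every $x_0 \in X$ has a neighborhood with a frame whose pullback to $\tilde X$ is smooth. Any two
frames differ by right multiplication with a section of $\GL_r (\mc S_0)$. Thus the frames define a
holomorphic vector bundle on the weak normalization of $X$.
\end{thm}
\begin{proof}
The fibre $\nu^{-1}(x_0)$ is finite. By Theorem \ref{thm:normal}, after shrinking $X$ there is a
smooth frame $g$ on $\tilde X$. Both $p_1^* g$ and $p_2^* g$ are smooth frames for $p^* A$ on $W$.
Hence
\[
B = (p_1^* g)^{-1} \, p_2^* g
\]
is smooth on $W$ and holomorphic on $W_\reg$. By Lemma \ref{lem:mal} it is holomorphic. Consider the
homogeneous $\cO_X$-linear equation
\begin{equation}\label{eq:glue}
p_2^* \gamma = (p_1^* \gamma) \, B , \qquad \gamma \in M_r (\nu_* \cO_{\tilde X}) .
\end{equation}
Taking holomorphic parts in $p_2^* g = (p_1^* g) B$ shows that the family
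$(\hol_{\tilde x} (g))_{\tilde x \in \nu^{-1}(x_0)}$ is an invertible formal solution of
\eqref{eq:glue} at $x_0$. So there is an invertible holomorphic solution $\gamma$ near $x_0$.

The frame $g \gamma^{-1}$ has the same pullback under $p_1$ and $p_2$, which means that it is constant on
the fibres of $\nu$. It therefore descends to a continuous map on a neighborhood of $x_0$, and this is
the required frame. Finally, if $g_1$ and $g_2$ are frames, then $g_1^{-1} g_2$ is continuous, and
holomorphic on the regular locus.
\end{proof}

It remains to pass from $\mc S_0$ to $\cO_X$. Let $\mc S$ be a coherent $\cO_X$-algebra with
$\cO_X \subset \mc S \subset \mc S_0$. Its analytic spectrum $X_{\mc S}$ is a reduced complex space and
$X_{\mc S} \to X$ is a finite homeomorphism. We identify the underlying topological spaces.

Every resolution of $X$ factors through $X_{\mc S}$, and is a resolution of that space too. Locally
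we embed $X_{\mc S}$ by coordinates $w$ that include $z_1, \ldots, z_N$. Then a formal frame for $X$ is
also a formal frame for $X_{\mc S}$.

The next lemma is a version of a familiar description of minimal ring extensions, compare \cite{FeOl}.

\begin{lem}\label{lem:der}
Let $Z$ be an irreducible component of the germ at $x_0$ of the support of $\mc S / \cO_X$, regarded as
a reduced subspace of $X_{\mc S}$. Near $x_0$ there is an $\cO_X$-linear derivation
$D : \mc S \to \cO_Z$ with nonzero germ at $x_0$.
\end{lem}
\begin{proof}
Put $R = \cO_{X,x_0}$ and $S = \mc S_{x_0}$, and let $\mf p \subset R$ and $\mf q \subset S$ be the prime
ideals of $Z$. Since $X_{\mc S} \to X$ is finite and bijective, $\mf q$ is the only prime over $\mf p$,
and both have the same residue field $\kappa$. Thus $S_{\mf p} / \mf p S_{\mf p}$ is a finite
dimensional local $\kappa$-algebra with residue field $\kappa$. As $S_{\mf p} \neq R_{\mf p}$, Nakayama's
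lemma shows that this algebra is bigger than $\kappa$. So it surjects onto
$\kappa [\epsilon] / (\epsilon^2)$.

The coefficient of $\epsilon$ is a nonzero $R$-linear derivation $S \to \kappa$. Because $S$ is a finite
$R$-module, a nonzero multiple of it takes values in $S / \mf q$. By coherence that multiple extends to
a neighborhood of $x_0$.
\end{proof}

\begin{lem}\label{lem:step}
Assume that $X$ has a formal frame at every point. Let $D$ be as in Lemma \ref{lem:der} and put
$\mc S' = \ker D$. If there is a smooth frame on $X_{\mc S}$ near $x_0$, then there is one on
$X_{\mc S'}$.
\end{lem}
\begin{proof}
Notice that $\mc S'$ is a coherent $\cO_X$-subalgebra of $\mc S$. Shrink $X$ so that $Z$ is
equidimensional, and so that $D$ and a smooth frame $g$ are defined on all of $X_{\mc S}$. In the
coordinates $w$ we have $D = \sum_l a_l \, \partial / \partial w_l$, with $a_l = D (w_l)$ holomorphic on
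$Z$. The coefficients of the $\partial / \partial z_j$ are zero. Extend $g$ smoothly to the ambient space
and define a smooth matrix on $Z$ by
\[
B = g^{-1} \sum\nolimits_l a_l \, \partial g / \partial w_l .
\]
For $x \in Z$ put $h_x = \hol_x (g) \in \GL_r (\widehat{\mc S}_x)$. Taking holomorphic parts commutes
with $\partial / \partial w_l$, so
\begin{equation}\label{eq:holB}
D h_x = h_x |_Z \, \hol_x (B) \qquad \text{in } M_r (\hO_{Z,x}) .
\end{equation}

We claim that $B$ is holomorphic. Let $x$ be a regular point of $Z$ such that every branch of
$X_{\mc S}$ at $x$ contains the germ $(Z,x)$. Such points fill a dense open subset of $Z$, because the
preimage of $Z$ in the normalization is finite over $Z$, and hence is an unramified covering over a dense
open subset. Center the coordinates at $x$, let $\sigma (s)$ parametrize $(Z,x)$, and let $G(z,\bar z)$
be a normalized formal frame for $X$ at $x$. With $h(w) = \hat g_x (w,0)$, formula \eqref{eq:factor}
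shows that $\hat g_x - G h$ is null for $X_{\mc S}$. By Lemma \ref{lem:coef}, after the substitution
$\bar w = \overline{\sigma (s)}$ we have
\[
\hat g_x = G h \qquad \text{over } \widehat{\mc S}_x [[\bar s]] .
\]
We may apply $D$ to this identity, coefficient by coefficient. The only holomorphic variables in $G$
are the $z_j$, so $DG = 0$. It follows that the Taylor series of $B$ on $Z$ at $x$ is
\[
(G h)^{-1} \, G \, Dh = h^{-1} Dh ,
\]
which does not involve $\bar s$. Thus $\db B = 0$ on a dense open subset of $Z$, and the claim follows
from Lemma \ref{lem:mal}.

Now \eqref{eq:holB} says that every $h_x$ is a formal solution of the homogeneous $\cO_X$-linear
equation
\[
D \gamma = \gamma |_Z \, B, \qquad \gamma \in M_r (\mc S) .
\]
As $h_{x_0}$ is invertible, after shrinking $X$ there is an invertible holomorphic solution $\gamma$.
The frame $g \gamma^{-1}$ has holomorphic part $h_x \gamma^{-1}$ at $x \in Z$, and
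\[
D (h_x \gamma^{-1}) = h_x B \gamma^{-1} - h_x \gamma^{-1} (\gamma B) \gamma^{-1} = 0 .
\]
By the exactness of completion, $\hol_x (g \gamma^{-1})$ has its entries in $\widehat{\mc S'}_x$. The same
holds for $x \notin Z$, where $\mc S' = \mc S$. Proposition \ref{prop:descent}, applied to $X_{\mc S'}$,
shows that $g \gamma^{-1}$ is smooth on that space.
\end{proof}

\begin{thm}\label{thm:main}
Let $x_0 \in X$. There is a smooth frame near $x_0$ if and only if there is a formal frame at every
point of some neighborhood of $x_0$.
\end{thm}
\begin{proof}
The Taylor series of a smooth frame are formal frames. For the converse, shrink $X$ so that formal
frames exist everywhere.

Let $g$ be the frame from Theorem \ref{thm:cont}, regarded as a smooth matrix on $\tilde X$. We have
$p_1^* g = p_2^* g$, and the same relation holds for the holomorphic parts of $g$. By the completion of
\eqref{eq:wn}, the holomorphic parts at the points of $\nu^{-1}(x)$ form a matrix over
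$\widehat{(\mc S_0)}_x$, for every $x$. By Proposition \ref{prop:descent}, $g$ is smooth on $X_{\mc S_0}$.

Suppose that $X_{\mc S}$ has a smooth frame near $x_0$, and that $Q = (\mc S / \cO_X)_{x_0}$ is nonzero.
Let $d$ be the dimension of the support of $Q$. Let $\ell$ be the sum of the lengths of the localizations
of $Q$ at the primes of the $d$-dimensional components of that support. Apply Lemmas \ref{lem:der} and
\ref{lem:step} to one such component $Z$. We get a subalgebra $\mc S'$ such that $X_{\mc S'}$ has a smooth
frame near $x_0$.

The stalk of $\mc S / \mc S'$ is a nonzero submodule of the domain $\cO_{Z,x_0}$, so it remains nonzero
after localization at the prime of $Z$. Hence either $\mc S'_{x_0} = \cO_{X,x_0}$, or the pair $(d,\ell)$
for $\mc S'$ is lexicographically smaller than that for $\mc S$. Starting from $\mc S_0$, we reach $\cO_X$
in finitely many steps.
\end{proof}

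\section{Special cases}
\label{sec:cases}

A germ is quasi-homogeneous if it can be embedded in some $(\C^N,0)$ so that its ideal is generated by
weighted homogeneous polynomials, for positive weights $d_1, \ldots, d_N$. On such germs the holomorphic
Poincar\'e lemma follows by contraction with the Euler field \cite{Rei,Fer}. The same argument produces
formal frames.

\begin{lem}\label{lem:qh}
Assume (i), (ii) and (iii). If $(X,x)$ is quasi-homogeneous, then there is a formal frame at $x$.
\end{lem}
\begin{proof}
Let $\iota$ be the contraction with $\xi = \sum_j d_j \bar z_j \, \partial / \partial \bar z_j$. By
induction on the weighted degree in $\bar z$, there is a matrix $G$ with $G(z,0) = 1$ and
$\xi G + (\iota \hat A_x) G = 0$. Then $A' = G^{-1} (\db G + \hat A_x G)$ satisfies $\iota A' = 0$.
Hence $\iota (A' \wedge A') = 0$, and the Lie derivative of $A'$ is
\[
L_\xi A' = \iota \db A' = \iota (\db A' + A' \wedge A') = \iota (G^{-1} \hat \Theta_x G) .
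\]
Each branch of $X$ is quasi-homogeneous for the same weights, so $\iota$ and $L_\xi$ act on the second
factor of \eqref{eq:target}. Therefore $L_\xi A'$ is null. The space $\overline{\hOm_i^1}$ is a
product of eigenspaces of $L_\xi$ with positive eigenvalues. So $A'$ is null too, and $G$ is a formal
frame.
\end{proof}

\begin{cor}\label{cor:cases}
Assume (i), (ii) and (iii). Suppose that at every $x \in X$ one of the following holds:
\begin{itemize}
\item[(a)] $(X,x)$ is quasi-homogeneous;
\item[(b)] $(X,x)$ is irreducible and weakly normal;
\item[(c)] $(X,x)$ is weakly normal and (iii') holds near $x$.
\end{itemize}
Then there is a smooth frame near every point of $X$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:qh} and Proposition \ref{prop:formal}.
\end{proof}

On normal spaces we recover the usual dictionary between connections and holomorphic objects.

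\begin{cor}\label{cor:equiv}
Let $X$ be a normal complex space.
\begin{itemize}
\item[(a)] The category of holomorphic vector bundles on $X$ is equivalent to the category of smooth
complex vector bundles with a $\db$-operator of square zero.
\item[(b)] The holomorphic structures on a smooth Hermitian vector bundle correspond bijectively to
the smooth unitary connections with curvature of type $(1,1)$.
\item[(c)] Every smooth complex vector bundle with a flat smooth connection has local bases of smooth
parallel sections.
\end{itemize}
\end{cor}
\begin{proof}
(a) By Theorem \ref{thm:normal} smooth frames exist locally. The transition matrices between them are
smooth, and holomorphic on $X_\reg$. By Lemma \ref{lem:mal} they are holomorphic. The same applies to the
matrix of a smooth bundle map that intertwines two $\db$-operators.\\
(b) A $\db$-operator is the $(0,1)$-part of a unique unitary connection. Its square is the
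$(0,2)$-part of the curvature, and the $(2,0)$-part is minus the adjoint of that. Now apply (a).\\
(c) Apply Theorem \ref{thm:normal} to the $(0,1)$-part of the connection. In the resulting basis the
connection is $d + \alpha$, with $\alpha$ of type $(1,0)$. Let $\pi : Y \to X$ be a resolution adapted to
$x$. The form $\pi^* \alpha$ vanishes on the local components of $F = \pi^{-1}(x)$, so parallel matrices on
$Y$ are locally constant along $F$. Those which equal $1$ on $F$ define a section of a locally constant
sheaf over the compact set $F$, which extends to a neighborhood of $F$. It is holomorphic, because
$\alpha$ has type $(1,0)$. By normality it descends to a holomorphic matrix near $x$.
\end{proof}

We conclude with examples which show that the hypotheses are needed. All of them have rank one.

\begin{ex}\label{ex:curve}
This obstruction is well known, compare \cite{AnSa}. Let $X$ be the germ of the plane curve
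parametrized by $t \mapsto (t^3, t^7 + t^8)$. The orders in $t$ of the nonzero elements of $\hO_{X,0}$
form the semigroup generated by $3$ and $7$. So $b = \frac{3}{11} t^{11}$ does not belong to $\hO_{X,0}$.
However, the form
\[
\beta = 3 z_1 \, dz_2 - 7 z_2 \, dz_1
\]
pulls back to $db$. Take $A = \bar \beta$. Condition (iii) holds because $X$ is a curve. A normalized
formal frame at $0$ would pull back to $e^{-\bar b}$. Setting $t = 0$ and keeping $\bar t$, we would get
$b \in \hO_{X,0}$. Hence there is no smooth frame near $0$.
\end{ex}

\begin{ex}\label{ex:wn}
Let $X = X_1 \cup X_2 \subset (\C^5,0)$, where $X_2 = \C^2 \times \{0\}$ and $X_1$ is the image of
\[
(t,s) \mapsto (t^3, \, t^7 + t^8, \, s, \, st, \, st^2) .
\]
The normalization of this surface consists of two smooth germs. An element of $(\mc S_0)_0$ is a pair
of convergent series $f_1 (t,s)$ and $f_2 (z_1,z_2)$ with $f_1 (t,0) = f_2 (t^3, t^7 + t^8)$. After
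subtracting the ambient function $f_2$, it has the form
\[
\Big( s \sum\nolimits_{j=0}^2 c_j (t^3,s) \, t^j , \, 0 \Big) ,
\]
which is the restriction of $\sum_j c_j (z_1,z_3) \, z_{3+j}$. Thus $X$ is weakly normal.

With $\beta$ and $b$ as in Example \ref{ex:curve}, put $A = z_3 \bar \beta$. This form vanishes on $X_2$
and pulls back to $\db (s \bar b)$ on the normalization of $X_1$, so (iii) holds. A normalized formal
frame $G$ at $0$ would pull back to $e^{-s \bar b}$. The coefficient of $s$ in that pullback comes from
a power series in $\bar z$, so $b$ would lie in $\hO_{X_1,0}$. Setting $s = 0$ then contradicts Example
\ref{ex:curve}. Hence there is no smooth frame near $0$. In agreement with Theorem \ref{thm:cont},
the function which is $e^{-s \bar b}$ on $X_1$ and $1$ on $X_2$ is a continuous frame.
\end{ex}

\begin{ex}\label{ex:Ck}
Let $k \geq 1$, let $C \subset \mathbb P^2$ be a smooth curve of degree $k + 5$ and let $X \subset \C^3$
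be its affine cone. This is a normal surface. For $m = k + 2$ the bundle $\cO_C (m)$ is the canonical
bundle of $C$, so there is a smooth $\cO_C (m)$-valued $(0,1)$-form $\omega$ on $C$ which is not
$\db$-exact. Extend $\omega$ smoothly to $\mathbb P^2$ and pull it back to $\C^3 \setminus \{0\}$.
We obtain a form $A = \sum_j A_j \, d \bar z_j$ with
\[
A_j (\lambda z) = \lambda^m \bar \lambda^{-1} A_j (z) \qquad (\lambda \in \C^\times) .
\]
It extends to a form of class $C^k$ on $\C^3$, and $\db A = 0$ on $X_\reg$ because $C$ is a curve.

Suppose that $g$ is a frame near $0$. Then $u = - \log g$ is defined on the intersection of $X$ with a
small ball, and $\db u = A$ away from $0$. The function
\[
u_m (z) = \frac{1}{2\pi} \int_0^{2\pi} e^{-im\theta} \, u (e^{i\theta} z) \, d \theta
\]
solves the same equation. It is holomorphic on the punctured lines in $X$, since $A$ vanishes on them.
So it is homogeneous of degree $m$, and it defines a smooth section of $\cO_C (m)$ with
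$\db u_m = \omega$. This is a contradiction. Therefore neither Theorem \ref{thm:normal} nor the existence
of continuous frames survives when $C^\infty$ is replaced by $C^k$ in (ii).
\end{ex}

\begin{thebibliography}{BiMi2}

\bibitem[AnSa]{AnSa} M. Andersson, H. Samuelsson,
\emph{A Dolbeault--Grothendieck lemma on complex spaces via Koppelman formulas},
Invent. Math. \textbf{190} (2012), 261--297.

\bibitem[BaSt]{BaSt} C. B\u anic\u a, O. St\u an\u a\c sil\u a,
\emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[BiMi1]{BiMi1} E. Bierstone, P.D. Milman,
\emph{Composite differentiable functions}, Ann. of Math. \textbf{116} (1982), 541--558.

\bibitem[BiMi2]{BiMi2} E. Bierstone, P.D. Milman,
\emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local
invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Dem]{Dem} J.-P. Demailly,
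\emph{Mesures de Monge--Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques
affines}, M\'em. Soc. Math. France \textbf{19} (1985).

\bibitem[FeOl]{FeOl} D. Ferrand, J.-P. Olivier,
\emph{Homomorphismes minimaux d'anneaux}, J. Algebra \textbf{16} (1970), 461--471.

\bibitem[Fer]{Fer} A. Ferrari,
\emph{Cohomology and holomorphic differential forms on complex analytic spaces},
Ann. Scuola Norm. Sup. Pisa \textbf{24} (1970), 65--77.

\bibitem[Fis]{Fis} G. Fischer,
\emph{Complex analytic geometry}, Lecture Notes in Mathematics \textbf{538}, Springer, 1976.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus, T. Peternell,
\emph{Reflexive differential forms on singular spaces. Geometry and cohomology},
J. Reine Angew. Math. \textbf{697} (2014), 57--89.

\bibitem[J\"or]{Jor} C. J\"order,
\emph{On the Poincar\'e lemma for reflexive differential forms}, arXiv:1401.7495 (2014).

\bibitem[KoMa]{KoMa} J.-L. Koszul, B. Malgrange,
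\emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. \textbf{9} (1958), 102--109.

\bibitem[Kur]{Kur} T. Kurbach,
\emph{Relative Riemann--Hilbert and Newlander--Nirenberg theorems for torsion-free analytic sheaves on
maximal and homogeneous spaces}, arXiv:2506.05841 (2025).

\bibitem[Mal]{Mal} B. Malgrange,
\emph{Sur les fonctions diff\'erentiables et les ensembles analytiques},
Bull. Soc. Math. France \textbf{91} (1963), 113--127.

\bibitem[Pal]{Pal} N. Pali,
\emph{Faisceaux $\db$-coh\'erents sur les vari\'et\'es complexes},
Math. Ann. \textbf{336} (2006), 571--615.

\bibitem[Rei]{Rei} H.-J. Reiffen,
\emph{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen},
Math. Z. \textbf{101} (1967), 269--284.

\bibitem[Tou]{Tou} J.-C. Tougeron,
\emph{Id\'eaux de fonctions diff\'erentiables}, Ergebnisse der Mathematik und ihrer Grenzgebiete
\textbf{71}, Springer, 1972.

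\end{thebibliography}

\end{document}
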